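# Static lengths with different exponents in a sandwich geometry: the case of fractal plaquette glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

A glass former confined by frozen equilibrium walls defines three static lengths: the point-to-set length $\xi$, the penetration length $\lambda$ of a single wall, and the decay length $l$ of the excess energy between unrelated walls. Simulations could not tell whether these lengths grow with different exponents, nor whether $l$ follows $\xi$ or $\lambda$. We answer both questions rigorously for a family of short-range, disorder-free lattice glass formers in every dimension $D\ge2$, including the triangular, tetrahedral and square-pyramid plaquette models. At large inverse temperature $\beta$, the penetration length is of order $e^{\beta/d_f}$, where $d_f>1$ is a fractal dimension. Both $\xi$ and $l$ are instead equal to $e^{\beta}$ up to powers of $\beta$. The stiffness exponent is $\theta=D-1$ up to a logarithm. The result for $\xi$ also holds in a closed cavity, and it disproves the scaling $e^{\beta\ln2/\ln3}$ expected for the triangular model.

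## I. Introduction

Amorphous order is invisible to ordinary two-point functions. It can be detected by freezing part of an equilibrium configuration and asking how strongly the rest is constrained [1,2]. Gradenigo, Trozzo, Cavagna, Grigera and Verrocchio [3] applied this idea to a soft-sphere liquid between two planar walls. They found that the overlap at the centre decays with the half-width in an increasingly nonexponential way on cooling, over a length $\xi$ larger than the penetration length $\lambda$ of one wall. Walls taken from independent configurations gave an excess energy and a third length $l$. Their data could neither separate the growth exponents of these lengths nor fix the stiffness exponent $\theta$.

The interpretation has remained disputed. Arguments within random first-order theory predict different exponents for $\xi$ and $\lambda$ [4,5]. Krakoviack showed, however, that the data are largely compatible with adding up the effects of the two walls, in which case one length suffices [6].

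Plaquette models are a natural testing ground, since they are glassy with local interactions and no quenched disorder [7–10]. For the triangular model, Jack and Garrahan argued that the caging length scales like the multispin correlation length, as $e^{\beta\ln2/\ln3}$ [11]. A length $e^\beta$ later seen under random pinning was accordingly regarded as a different scale [12]. Chleboun, Faggionato, Martinelli and Toninelli [13] proved that the strong mixing length is $e^\beta$ up to powers of $\beta$. They also placed the cavity length between orders $e^{\beta\ln2/\ln3}$ and $\beta^2e^{\beta}$. Both of their lengths refer to the worst possible boundary condition, whereas a point-to-set measurement uses a typical one.

Here we determine the exponents for equilibrium walls. First, we prove that two walls freeze the sandwich up to widths of nearly $e^\beta$, far beyond the reach of either wall alone. This is the main result. Second, we show that $l$ has the exponent of $\xi$. Third, we obtain $\theta$.

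The main proof combines many unreliable tests that share few variables. This idea comes from the work of Abbe and Sandon on Reed–Muller codes [14], and we implement it with Finner's inequality [15], in the spirit of the tail bound of Ref. [16]. The role of binary scales in the zero-temperature triangular model is known from Ref. [17]. What is new is the construction of tests that work in the presence of a thermal density of defects.

## II. Models and boundary conditions

Let $m=D-1\geq1$. A site has a lateral position $r\in\{0,\dots,L-1\}^m$ and a layer index $z$, and each layer has area $A=L^m$. Spins are written $S=(-1)^\sigma$ with $\sigma\in\{0,1\}$.

Fix a set $B\subset\{0,1\}^m$ that contains $0$ and has $g\ge2$ elements. The plaquette variables are

$$n(r,z)=\sigma(r,z)+\sum_{p\in B}\sigma(r-p,z-1)\pmod 2, \tag{1}$$

where terms outside the lateral box are omitted. A plaquette with $n=1$ is a *defect*, and the energy is the number of defects.

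We encode a layer by the polynomial $\sigma_z=\sum_r\sigma(r,z)x^r$, with coefficients modulo 2 and with monomials outside the box discarded. Then

$$\sigma_z=P\sigma_{z-1}+n_z,\qquad P=\sum_{p\in B}x^p. \tag{2}$$

The choices $P=1+x_1$, $P=1+x_1+x_2$ and $P=(1+x_1)(1+x_2)$ give the triangular, tetrahedral and square-pyramid models.

In equilibrium $\sigma_0$ is uniformly distributed, and the plaquettes above it are independent of it and of each other. The defect density and the entropy per spin are

$$c=\frac1{1+e^\beta},\qquad s=h(c)\le(\beta+1)e^{-\beta},$$

where $h$ is the binary entropy in natural units. Since $P$ has constant term 1, multiplication by $P$ is invertible, so every layer is uniformly distributed. Far from the lateral boundary, local statistics are translation invariant and independent of $L$.

Modulo 2 we have $P(x)^2=P(x^2)$. Hence $P^b$ is the product of the factors $P(x^{2^k})$ over the nonzero binary digits of $b$. No terms cancel in this product, because $B\subset\{0,1\}^m$. Let $|P^b|$ be the number of terms, and let $N(z)=\sum_{b<z}|P^b|$. Then $N(2^k)=(g+1)^k$, so

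$$\frac{z^{d_f}}{g+1}\le N(z)\le(g+1)z^{d_f},\qquad d_f=\log_2(g+1). \tag{3}$$

A sandwich of width $w=2d$ is obtained by freezing the layers $0$ and $w$. The walls are *parallel* if they come from one equilibrium configuration, and *anti-parallel* if they come from two independent ones. By Eq. (2), they constrain the defects only through the *mismatch*

$$\chi=\sigma_w+P^w\sigma_0=\sum_j n_j\,x^{r_j}P^{b_j}. \tag{4}$$

Here $j$ runs over the $wA$ plaquettes, $r_j$ is the lateral position of $j$, and $b_j=w-z_j$. We call $x^{r_j}P^{b_j}$ the *footprint* of $j$.

Let $\pi$ be the law of $\chi$ for independent defects. The partition function of the sandwich is

$$Z=(1+e^{-\beta})^{wA}\,\pi(\chi). \tag{5}$$

For parallel walls $\chi$ has law $\pi$. For anti-parallel walls it has the uniform law $U$.

We shall need to know how fast $\pi$ approaches $U$ (for related entropy estimates in noisy cellular automata, see Ref. [18]). Order the lateral positions lexicographically, writing $\prec$ for this order. The bit $\chi(r)$ is the parity of the column of defects at $r$, plus a function of the defects at earlier positions. Given the earlier bits, it therefore equals 1 with a probability between $(1-\mu_w)/2$ and $(1+\mu_w)/2$, where $\mu_w=(1-2c)^w$. We also have the standard bounds

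$$y^2/2\le\ln2-h\big((1-y)/2\big)\le y^2\ln2 .$$

The chain rule for the relative entropy then gives

$$\mathrm{KL}(\pi\|U)\le A\mu_w^2\ln2,\qquad \mathrm{KL}(U\|\pi)\le A\Gamma_w,\qquad \Gamma_w=-\tfrac12\ln(1-\mu_w^2). \tag{6}$$

Below, constants depend only on $B$ and $m$, and $\beta$ is large. Bounds on overlaps hold for every limit point as $L\to\infty$ at fixed $\beta$ and $d$.

## III. Two static lengths

### A. Overlap at the centre

Take two replicas that are independently equilibrated between the same parallel walls. Their mean overlap on the central layer is

$$q_c(d)=\frac1A\sum_r\overline{\langle S(r,d)\rangle^2},$$

where the bar averages over the walls. We define $\xi$ as the smallest $d$ with $q_c(d)<1/e$.

Let $\nu=\lceil(g+1)/2\rceil$. Our main result is that there are constants $a\ge a'>0$ such that

$$\boxed{\,1-q_c(d)\le\beta^{a'}c^{\nu}d^{\,d_f}\quad\text{for }1\le d\le e^\beta/\beta^a,\,} \tag{7}$$

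whereas for every $d$

$$q_c(d)\le(4\ln2)\,e^{-4cd}. \tag{8}$$

We have $d_f\le\nu$, with equality only for $g=3$. The right side of Eq. (7) is thus at most $\beta^{a'-a\nu}$, which tends to zero because $\nu\ge2$. Therefore

$$e^\beta/\beta^a\le\xi\le\lceil1/c\rceil . \tag{9}$$

We prove Eq. (7) in Sec. IV. To prove Eq. (8), write $H$ for the Shannon entropy and $\chi_w$ for the mismatch at width $w$. The layers form a Markov chain, so Eq. (6) gives

$$H(\sigma_d|\sigma_0,\sigma_{2d})=2H(\chi_d)-H(\chi_{2d})\ge A(1-2\mu_d^2)\ln2 . \tag{10}$$

By subadditivity, the left side is at most $A(\ln2-q_c/2)$. Since $\mu_d^2\le e^{-4cd}$, Eq. (8) follows.

These bounds also control the shape of the decay. Define an anomaly exponent $\zeta$ by matching $q_c$ to the compressed exponential $\exp[-(d/\xi)^\zeta]$ at $d_1=\lfloor e^\beta/\beta^a\rfloor$. Equations (7) and (9) give

$$\zeta=\frac{-\ln[-\ln q_c(d_1)]}{\ln(\xi/d_1)}\ge\big(\nu-d_f-o(1)\big)\frac{\beta}{a\ln\beta}. \tag{11}$$

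For $g\ne3$, which includes the triangular and square-pyramid models, this exponent diverges on cooling.

The same length governs a cubic cavity. By Jensen's inequality, freezing more spins can only increase the mean overlap. A cavity that fits inside the sandwich therefore inherits the lower bound (7).

For the upper bound, take $d=\lceil1/c\rceil$ and also freeze a grid of lateral hyperplanes of spacing $G=10md$. This cuts the sandwich into closed cells. It lowers the entropy (10) by at most $(2md/G)\ln2$ per unit area, so the mean central overlap is at most

$$(4\ln2)(e^{-4}+1/10)<1/e .$$

Some mobile spin far from the lateral boundary thus has overlap below $1/e$. A cubic cavity of half-side $G$ centred on that spin contains its cell, and so gives an overlap that is no larger. The cavity length is therefore $O(e^\beta)$.

### B. Overlap off a single wall

Now freeze only the layer $0$. By Eq. (2), a spin in layer $z>0$ is a known function of the wall times the parity of $N(z)$ independent plaquettes. Its overlap is exactly

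$$q(z)=(1-2c)^{2N(z)} . \tag{12}$$

This is the usual computation of multispin correlations [11,13]. If $\lambda$ is the first $z$ with $q(z)<1/e$, Eq. (3) gives

$$\lambda\asymp e^{\beta/d_f}. \tag{13}$$

On the other side of a wall the overlap vanishes. Indeed, $\sigma_0=P^{-z}\sigma_z+P^{-1}n_1+\cdots$, where $\sigma_z$ is independent of $n_1,\dots,n_z$. The series $P^{-1}$ has infinitely many terms, so the number of independent plaquettes entering a typical spin diverges with $L$.

## IV. The frozen sandwich

### A. Counting argument

Per unit area, the walls supply one bit of information, while the defects carry an entropy $ws$. These balance at $w\sim1/s$, which is the mosaic estimate [1].

Counting alone does not show that a thinner sandwich is frozen. A small set of rearrangements compatible with the walls could destroy the overlap while releasing little entropy. This happens in the square plaquette model, whose cavities melt at size $c^{-1/2}$ although counting gives $c^{-1}$ [11].

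We shall exclude this possibility. Let $n$ and $n'$ be the defects of the two replicas. We prove that, for $w\le2e^\beta/\beta^a$ and every plaquette $i$ far from the lateral boundary,

$$\Pr(n_i\ne n_i')\le\beta^{a''}c^\nu, \tag{14}$$

with a constant $a''$ that does not depend on $a$.

Given the lower wall, a central spin is determined by $N(d)$ plaquettes. So Eq. (14) implies $1-q_c\le2N(d)\beta^{a''}c^\nu$. This is Eq. (7) with $a'=a''+1$, and $a$ can always be increased so that $a\ge a'$.

Only two properties of the replicas will be used. They have the same mismatch. After averaging over the walls, each of them separately consists of independent defects of density $c$.

We put the lateral origin at $i$ and write $\Delta_j=b_j-b_i$. The whole construction lies within an $L$-independent distance of $i$, so we can compute with untruncated Laurent polynomials.

### B. Small rearrangements and binary scales

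For a set $F$ of plaquettes, let $v_F$ be the sum of their footprints. We first show that

$$v_F\ne0\qquad\text{if }1\le|F|\le g. \tag{15}$$

Put $\Phi(x,X)=\sum_{j\in F}x^{r_j}X^{b_j}$. If $v_F=\Phi(x,P)=0$, then $\Phi=(X+P)\Psi$ with $\Psi\ne0$. It follows that

$$\Phi\Psi=(X+P)\,\Psi(x^2,X^2).$$

The $g+1$ exponents of $X+P$ are distinct modulo 2, so the right side has exactly $(g+1)|\Psi|$ terms. The left side has at most $|F||\Psi|$ terms. Hence $|F|\ge g+1$, which proves Eq. (15).

Next we introduce a distance from $i$ adapted to the model. Let $J=\lceil\beta/\ln2\rceil$ and $R=2^J$, so that $w\le R$. For a vector, $|\cdot|$ denotes the maximum norm, and $\|\cdot\|$ the largest distance of a component from the integers. Call a scale $k\in\{1,\dots,J\}$ *active* for $j$ if

$$\|(r_j,\Delta_j)/2^k\|\ge1/4 .$$

Define

$$\delta(j)=\#\{\text{scales active for }j\}+\lfloor|r_j|/R\rfloor .$$

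A residue vector modulo $2^{k-1}$ has $2^D$ lifts modulo $2^k$, and at most one of them leaves $k$ inactive. Counting the residues modulo $R$, and then their possible representatives, gives

$$\#\{j:\delta(j)\le M\}\le2(2M+2)^m\sum_{k\le M}\binom Jk2^{Dk}. \tag{16}$$

For fixed $M$ this is $O(\beta^M)$. Moreover $\sum_{k\le\gamma J}\binom Jk\le e^{Jh(\gamma)}$ for $\gamma\le1/2$. We can therefore fix $\gamma>0$ so small that the *neighbourhood* of $i$,

$$\mathcal N=\{j:\delta(j)\le\gamma J\},$$

has at most $e^{\beta/2}$ elements.

### C. Probes

We now build tests that respond to a given small rearrangement and can be made blind to other plaquettes.

Fix a set $F_0$ with $1\le|F_0|\le g$, all of whose elements have $\delta\le M$. Call a scale $k\ge7$ *quiet* if none of $k-5,\dots,k$ is active for any element of $F_0$. At most $6gM+6$ scales fail to be quiet.

Put $\eta=1/128$. Since $\|2y\|=2\|y\|$ whenever $\|y\|<1/4$, six successive doublings show that at a quiet scale

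$$\|(r_j,\Delta_j)/2^k\|\le\eta\qquad(j\in F_0). \tag{17}$$

Fix a nonzero $p\in B$. A *probe* is a list of quiet scales $k_1<\dots<k_t$, spaced at least 7 apart, each carrying one of the 32 *settings*

$$\phi_\alpha\in\{0,\tfrac1{16},\dots,\tfrac{15}{16}\},\qquad p_\alpha\in\{0,p\}.$$

With $Q_\alpha=2^{k_\alpha}$, define

$$b_0=R+\eta\sum_\alpha Q_\alpha,\qquad b_*=\sum_\alpha\phi_\alpha Q_\alpha,\qquad y_*=\sum_\alpha\phi_\alpha Q_\alpha p_\alpha .$$

In these sums, $R$ and the terms above $\alpha$ are multiples of $Q_\alpha$. The terms below $\alpha$ satisfy $\sum_{\alpha'<\alpha}(\phi_{\alpha'}+\eta)Q_{\alpha'}<\eta Q_\alpha$. Hence

$$\frac{b_0}{Q_\alpha}\in[\eta,2\eta],\qquad\frac{b_0+b_*}{Q_\alpha}\in\phi_\alpha+[\eta,2\eta],\qquad\frac{y_*}{Q_\alpha}\in\phi_\alpha p_\alpha+[0,\eta]^m. \tag{18}$$

Here and in the rest of this subsection, such inclusions are understood modulo 1.

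For $Q$ a power of 2 we have $P^b=P(x)^{b\bmod Q}P(x^Q)^{\lfloor b/Q\rfloor}$. So, for $0\le\epsilon<1$,

$$b/Q\in[0,\epsilon]\ \Longrightarrow\ y/Q\in[0,\epsilon]^m\ \text{ for every exponent } y\text{ of }P^b. \tag{19}$$

The probe acts on the *filtered* mismatch $\tilde\chi=P^{\,b_0+b_*-b_i}\chi$. The filtered footprint of $j$ is $x^{r_j}P^{\,b_0+b_*+\Delta_j}$, and it is supported in $r_j+[0,3R]^m$. The filtered footprints of $F_0$ add up to $P^{b_*}V$, where

$$V=\sum_{j\in F_0}x^{r_j}P^{\,b_0+\Delta_j}=P^{\,b_0-b_i}v_{F_0}.$$

By Eq. (15), $V\ne0$. By Eqs. (17)–(19), every exponent $y$ of $V$ satisfies

$$y/Q_\alpha\in[-\eta,4\eta]^m\quad\text{for all }\alpha. \tag{20}$$

Let $y_V$ be the lexicographically first exponent of $V$. The probe reads $\tilde\chi$ at the *target* $y_0=y_*+y_V$ and on the *window* $y_0+W$, where

$$W=\{y\in\mathbb Z^m:\ y\prec0,\ |y|<R,\ \|y/Q_\alpha\|\le\eta\text{ for all }\alpha\}.$$

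We say that the probe *sees* $j$ if the filtered footprint of $j$ meets the target or the window. Probes have the following three properties.

**(i) Adding $v_{F_0}$ to the mismatch flips the target bit and leaves the window unchanged.**

We have $P^{b_*}=\prod_\alpha P^{16\phi_\alpha}(x^{Q_\alpha/16})$. Its exponents have the form $\sum_\alpha Q_\alpha e_\alpha/16$ with $e_\alpha\in\{0,\dots,15\}^m$, and they include $y_*$.

Let $y'\ne y_*$ be another exponent. At the lowest $\alpha$ where their vectors $e_\alpha$ differ, $\|(y'-y_*)/Q_\alpha\|\ge1/16=8\eta$. If $x^{y'}V$ met the target or the window, Eq. (20) would make this norm at most $6\eta$.

So only $x^{y_*}V$ contributes to the bits that are read. It has coefficient 1 at $y_0$ and vanishes at all earlier points.

**(ii) If $k_\alpha$ is active for $j$, some setting at that scale hides $j$, whatever the rest of the probe is.**

Write $(u,\tau)=(r_j,\Delta_j)/Q_\alpha$. Choose $\phi_\alpha$ so that $\tau+\phi_\alpha\in[0,8\eta)$. Choose $p_\alpha$ so that

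$$\|u+\tau p_\alpha\|\ge1/8=16\eta .$$

This is possible. If $\|u\|\ge1/8$, take $p_\alpha=0$. Otherwise $\|\tau\|\ge1/4$, and $p_\alpha=p$ works.

By Eqs. (18) and (19), the points $y$ of the filtered footprint of $j$ satisfy

$$y/Q_\alpha\in u+[0,10\eta]^m.$$

By Eqs. (18) and (20), the points that are read satisfy

$$y/Q_\alpha\in\phi_\alpha p_\alpha+[-2\eta,6\eta]^m\subset-\tau p_\alpha+[-2\eta,14\eta]^m .$$

A common point would force $\|u+\tau p_\alpha\|\le14\eta$, which is a contradiction.

**(iii) No plaquette with $|r_j|\ge(M+8)R$ is seen.**

The target lies in the filtered footprint of some element of $F_0$, so $|y_0|<(M+4)R$. The window extends less than $R$ from the target, and a filtered footprint extends at most $3R$ from $r_j$.

### D. Predicting the target from the window

The mismatch has little entropy, so its bits are predictable from one another. We need this to remain true for the sparse window $W$.

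Take a lateral cube of side $R$. Sort its points $y$ according to the interval of length $\eta$ that contains each component of each $y/Q_\alpha$ modulo 1. There are $128^{mt}$ classes, so some class $\Lambda$ has at least $R^m128^{-mt}$ points. If $y,y'\in\Lambda$ and $y'\prec y$, then $y'-y\in W$.

Conditioning lowers entropy, so the chain rule and translation invariance give

$$H(\tilde\chi|_\Lambda)\ge|\Lambda|\,H\big(\tilde\chi(y_0)\,\big|\,\tilde\chi|_{y_0+W}\big).$$

On the other hand, $\tilde\chi|_\Lambda$ depends on at most $w(4R)^m$ plaquettes, each of entropy $s$. Therefore

$$H\big(\tilde\chi(y_0)\,\big|\,\tilde\chi|_{y_0+W}\big)\le4^m128^{mt}\,ws. \tag{21}$$

Let $\chi^{\rm out}$ be the part of the mismatch produced by the defects outside $\mathcal N$. Equation (21) also holds for $\chi^{\rm out}$, because replacing $\chi$ by $\chi^{\rm out}$ amounts to conditioning on the defects in $\mathcal N$.

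We shall use probes with $t\le K+t_0$ scales, where

$$K=4\nu,\qquad t_0=\lceil(128/\gamma)\ln\beta\rceil .$$

Then $128^{mt}$ is bounded by a power of $\beta$. We choose $a$ so large that the right side of Eq. (21) is at most $1/100$ for all $w\le2e^\beta/\beta^a$.

For each probe $\omega$, fix the rule that best guesses the target from the window when the mismatch is distributed as $\chi^{\rm out}$. Extend it arbitrarily to windows of probability zero. For any mismatch $\chi$, let $f_\omega(\chi)$ be 1 if this rule guesses wrongly, and 0 otherwise. Since $\min(y,1-y)\le h(y)$,

$$\Pr\big(f_\omega(\chi^{\rm out})=1\big)\le1/100. \tag{22}$$

### E. Combining the probes

Define constants $M_0=0$ and $M_{\ell+1}=30K(M_\ell+1)$. The *core* of the neighbourhood is

$$\mathcal C=\{j:\delta(j)\le M_K\}.$$

By Eq. (16), $|\mathcal C|=O(\beta^{M_K})$.

Fix a set $F\subset\mathcal N$ that contains $i$ and satisfies $|F|\le K$ and $|F\cap\mathcal C|\le g$. We claim that

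$$\Pr(\text{within }\mathcal N\text{, the replicas differ exactly on }F)\le2e^{-\beta^2/4}. \tag{23}$$

Since $\delta(i)=0$, the values of $\delta$ on $F$ miss one of the $K$ intervals $(M_\ell,M_{\ell+1}]$ with $0\le\ell<K$. Take $M=M_\ell$ for such an interval, and let $F_0$ consist of the elements of $F$ with $\delta\le M$. Then $1\le|F_0|\le g$. We construct a random probe for $F_0$ in two stages.

The first stage hides $F\setminus F_0$. By (iii), we need only consider those of its elements with $|r_j|<(M+8)R$. Each of them has more than

$$30K(M+1)-(M+8)>6gM+6+13K$$

active scales. At most $6gM+6$ scales are not quiet, and each scale already chosen rules out at most 13. We can thus give each such element its own scale, with the setting provided by (ii).

The second stage adds $t_0$ scales one at a time. Each is uniform among the quiet scales still allowed, and receives a uniformly random setting.

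Consider a plaquette $j\notin\mathcal N$ that is not already hidden by (iii). At every step, the number of allowed scales that are active for $j$ is at least

$$\gamma J-(M+8)-(6gM+6)-13(K+t_0)\ge\gamma J/2 .$$

By (ii), each step hides $j$ with conditional probability at least $\gamma/64$. Writing $\rho_\omega$ for the probability of the probe $\omega$, we obtain

$$\sum_{\omega\text{ sees }j}\rho_\omega\le(1-\gamma/64)^{t_0}\le\beta^{-2}\qquad(j\notin\mathcal N). \tag{24}$$

We now apply Finner's inequality [15], which reads as follows. Let $G_\omega\ge0$ be finitely many functions of independent random variables, and let $\kappa_\omega\ge0$. Suppose that, for each variable, the $\kappa_\omega$ of the functions depending on it add up to at most 1. Then

$$\mathbb E\prod_\omega G_\omega^{\kappa_\omega}\le\prod_\omega(\mathbb E\,G_\omega)^{\kappa_\omega}.$$

Take $G_\omega=\exp f_\omega(\chi^{\rm out})$ and $\kappa_\omega=\beta^2\rho_\omega$. The function $G_\omega$ depends only on the plaquettes outside $\mathcal N$ that $\omega$ sees, so the hypothesis is Eq. (24). For the mean error $\bar f=\sum_\omega\rho_\omega f_\omega$, Eq. (22) gives

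$$\mathbb E\,e^{\beta^2\bar f(\chi^{\rm out})}\le\Big(1+\frac{e-1}{100}\Big)^{\beta^2}.$$

By Markov's inequality,

$$\Pr\big(\bar f(\chi^{\rm out})\ge\tfrac12\big)\le e^{-\beta^2/4}. \tag{25}$$

By (i) and the first stage, adding $v_F$ flips the target of every probe and changes none of the windows. Hence

$$\bar f(\chi+v_F)=1-\bar f(\chi)\quad\text{for every }\chi .$$

Suppose that within $\mathcal N$ the replicas differ exactly on $F$. Their total mismatches are equal, so their outer mismatches differ by $v_F$. At least one of the two outer mismatches must then have $\bar f\ge1/2$. Equation (25) applies to each replica separately, which proves Eq. (23).

### F. End of the proof

Suppose $n_i\ne n_i'$, and let $F$ be the set of plaquettes in $\mathcal N$ on which the replicas differ. Each element of $F$ is a defect in exactly one replica. There are three cases.

1. If $|F|>K=4\nu$, one replica has at least $2\nu$ defects in $\mathcal N$. The probability is at most $2(c|\mathcal N|)^{2\nu}=O(c^\nu)$.
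2. If $|F\cap\mathcal C|\ge g+1$, one replica has at least $\nu$ defects in $\mathcal C$. The probability is at most $2(c|\mathcal C|)^\nu=O(\beta^{\nu M_K}c^\nu)$.
3. Otherwise Eq. (23) applies. There are at most $|\mathcal N|^K\le e^{K\beta/2}$ such sets $F$, so their total probability is at most $2e^{K\beta/2-\beta^2/4}=o(c^\nu)$.

Adding the three cases proves Eq. (14) with $a''=\nu M_K+1$, and hence Eq. (7). ∎

For the triangular model we obtain slightly more. By Jensen's inequality, Eq. (14) also holds in a square cavity contained in the sandwich. Such a cavity has $O(d^2)$ plaquettes, and $\nu=2$. For $d\le e^\beta/\beta^a$, two replicas therefore coincide throughout the cavity with probability tending to one. This is the criterion by which Ref. [11] defines the caging length, so that length cannot scale as $e^{\beta\ln2/\ln3}$ either.

## V. Anti-parallel walls

### A. Excess free energy and energy

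Let $\Delta F$ and $\Delta E$ be the differences between the anti-parallel and parallel ensembles, averaged over the walls. Equation (5) gives the exact identity

$$\beta\Delta F=\sum_\chi[\pi(\chi)-U(\chi)]\ln\pi(\chi)=\mathrm{KL}(\pi\|U)+\mathrm{KL}(U\|\pi).$$

The mismatch is a function of the defects, so its entropy under $\pi$ is at most $wAs$. Together with Eq. (6), this yields

$$\ln2-ws\le\beta\Delta F/A\le\mu_w^2\ln2+\Gamma_w . \tag{26}$$

For the excess energy, which is the quantity measured in Ref. [3], we claim that

$$\frac1{20\ln w}\le\frac{\Delta E}A\le3\qquad\text{if }2\le w\le\frac{\ln2}{2s}, \tag{27}$$

$$\frac{|\Delta E|}A\le2\sqrt{cw}\;e^{-2cw}\qquad\text{if }w\ge1/c. \tag{28}$$

Let $\varepsilon$ be the mean energy per unit area with anti-parallel walls. With parallel walls it is $cw$, so $y=\Delta E/A=\varepsilon-cw$.

With anti-parallel walls the defects produce a uniform mismatch, so their entropy is at least $A\ln2$. Subadditivity and concavity then give $w\,h(\varepsilon/w)\ge\ln2$. If $ws\le\frac12\ln2$, it follows that $y>0$ and

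$$\tfrac12\ln2\le w\,[h(\varepsilon/w)-h(c)]\le w\,h(y/w)\le y\,[1+\ln(w/y)].$$

For $w\ge2$ and $y\le1/(20\ln w)$, the last expression is below $0.32$, which is less than $\frac12\ln2$. This proves the lower bound in Eq. (27).

For the upper bounds, note that the anti-parallel law of the defects is the equilibrium law multiplied by $U(\chi)/\pi(\chi)$. Its relative entropy with respect to equilibrium is therefore $\mathrm{KL}(U\|\pi)\le A\Gamma_w$.

Equilibrium is a product measure. By superadditivity and convexity, this relative entropy is thus at least $wA$ times that between two single bits of means $\varepsilon/w$ and $c$. Hence

$$\varepsilon\ln\frac{\varepsilon}{cw}-\varepsilon+cw\le\Gamma_w . \tag{29}$$

In the range of Eq. (27) we have $cw\le1/4$, because $s\ge\beta c$. Then $1-\mu_w^2\ge2cw$, so $\Gamma_w<\ln(1/cw)$. If $\varepsilon\ge3$, the left side of Eq. (29) would exceed $3\ln(1/cw)$. So $\varepsilon<3$, which completes Eq. (27).

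Finally, the left side of Eq. (29) is at least $y^2/[2(cw+|y|)]$. This gives

$$|y|\le\sqrt{2cw\Gamma_w}+2\Gamma_w .$$

For $cw\ge1$ we have $\Gamma_w\le e^{-4cw}$, and Eq. (28) follows.

Define $l$ as the largest half-width at which $\Delta E/A\ge1/(20\beta)$. In the range of Eq. (27) we have $\ln w\le\beta$. Equations (27) and (28) therefore give, up to constant factors,

$$e^\beta/\beta\lesssim l\lesssim e^\beta\ln\beta . \tag{30}$$

By Eq. (26), the free energy decays on the same exponential scale.

### B. Stiffness exponent

The aspect-ratio scaling form of Ref. [3], written in $D$ dimensions, is

$$\Delta E\sim Y\,A\,d^{\,\theta-(D-1)}\qquad(d\ll l),$$

where $Y$ is the surface tension. Equation (27) holds over a range of widths that diverges on cooling, and it excludes any nonzero power of $d$. Thus

$$\theta=D-1,$$

with at most a logarithmic correction. In three dimensions this selects $\theta=2$ over $\theta=3/2$.

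With this value, and with $s$ as the configurational entropy, the mosaic formula $\xi\sim(\beta Y/s)^{1/(D-\theta)}$ gives the exponent proved in Eq. (9).

## VI. The three lengths and the Ising chain

Table I collects the exponents.

**Table I.** Limits of $\beta^{-1}\ln(\text{length})$ as $\beta\to\infty$.

| Model | $D$ | $g$ | $\lambda$ | $\xi$ | $l$ |
|---|---|---|---|---|---|
| Triangular | 2 | 2 | $\ln2/\ln3$ | 1 | 1 |
| Tetrahedral | 3 | 3 | $1/2$ | 1 | 1 |
| Square pyramid | 3 | 4 | $\ln2/\ln5$ | 1 | 1 |

Eliminating the temperature gives the parametric relations sought in Ref. [3]:

$$\xi=\lambda^{d_f+o(1)},\qquad l=\xi^{1+o(1)} .$$

The excluded case $g=1$ consists of decoupled Ising chains. There $q_c=2q/(1+q)$ [6], so the central overlap is nonexponential although only one length is present. A nonexponential shape alone therefore does not establish a new length. Our proof does not apply to the chain, because property (ii) needs a nonzero $p\in B$.

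For $g\ge2$ the behaviour is different. Take $d=\lfloor e^{b\beta}\rfloor$ with $1/d_f<b<1$. Equations (7) and (12) give

$$q(d)\to0,\qquad q_c(d)\to1 .$$

Each wall alone carries asymptotically no information about a central spin, while the two together determine it. This excludes the superposition rule $q_c\simeq2q$ for these models. It also excludes any temperature-independent relation in which $q_c$ vanishes with $q$.

## VII. Conclusions

In fractal plaquette glasses, the point-to-set length and the penetration length have different growth exponents, and the excess-energy length follows the point-to-set length. A single wall loses control of a spin once a defect is likely to appear in one fractal set of plaquettes. Two walls lose control only when the entropy of the defects comes within a power of $\beta$ of the information stored in the walls. The mosaic estimate with $\theta=D-1$ thus gives the correct exponent, although these models have no finite-temperature singularity in their bulk free energy.

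These results concern lattice glass formers, and they do not decide the exponents of the soft-sphere liquid of Ref. [3]. In particular, the single-wall profile (12) is a compressed exponential, unlike the one observed in the liquid. The results are also asymptotic. Our constant $a$ is very large, so Eq. (7) makes no quantitative prediction at temperatures accessible to simulation. We have not determined the power of $\beta$ in $\xi$, nor whether the drop of $q_c$ becomes a step on the scale of $\xi$ itself.
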